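\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bT}{{\mathbb T}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[Norms of generalized derivations]{Norms of generalized derivations: a question of Fialkow and Loebl and the Connes embedding problem}
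\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{47B47; 46L10; 46L52; 03D35}

\begin{abstract}
Fialkow and Loebl (1984) asked for the norm of the generalized derivation $\delta_{a,b}:x\mapsto ax-xb$, regarded as a map into a symmetrically normed space. For factors of type II, we find all symmetric norms for which this quantity is determined by $a$ and $b$ alone. These are the multiples of the uniform norm in type II$_1$ and the functions of the uniform norm and the trace norm in type II$_\infty$, and for them the answer is explicit. For every other symmetric norm, the norms of the maps $\delta_{a,b}$ with finite matrices $a,b$ decide whether one McDuff factor embeds into an ultrapower of another. As a consequence, they depend on the ambient factor, and on the hyperfinite factor they are not computable. For $L_p$, $1<p<\infty$, inner derivations suffice, and computing the norm of an inner derivation from $B(\cH)$ into the Schatten class $C_p$ is NP-hard.
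\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background of the norm problem}
In \cite{FL}, Fialkow and Loebl posed the norm problem for the two simplest elementary operators,
\[
S_{a,b}(x)=axb\qquad\text{and}\qquad \delta_{a,b}(x)=ax-xb,
\]
acting from $B(\cH)$ into a norm ideal. The problem makes equal sense for maps from a semi-finite factor $(\cM,\tau)$ into the operator space $E(\cM,\tau)$ associated with a symmetrically normed function space $E=E(0,\infty)$. Huang, Sukochev, Xu and Zhu \cite{HSXZ} have solved its first half in this generality:
\begin{equation}\label{eq:mult}
\norm{S_{a,b}}_{\cM\to E(\cM,\tau)}=\norm{\mu(a)\mu(b)}_E,
\end{equation}
where $\mu(\cdot)$ is the singular value function. This paper is about the second half.

\begin{question}[{\cite[p.~577]{FL}}]\label{q}
What is the norm of $\delta_{a,b}$ as a map from $B(\cH)$ into a norm ideal or, more generally, from $\cM$ into $E(\cM,\tau)$?
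\end{question}

The model answer is Stampfli's theorem \cite{St} for the uniform norm:
\begin{equation}\label{eq:St}
\norm{\delta_{a,b}}_{B(\cH)\to B(\cH)}=r(a,b):=\inf_{\lambda\in\bC}\big(\norm{a-\lambda}_\infty+\norm{b-\lambda}_\infty\big).
\end{equation}
For other norms, exact results require self-adjoint coefficients. Ber, Huang and Sukochev \cite{BHS} treated inner derivations $\delta_a=\delta_{a,a}$ with values in the predual. Recently, Huang, Pliev, Sukochev and Xu \cite{HPSX} proved that
\begin{equation}\label{eq:sa}
\norm{\delta_{a,b}}_{\cM\to E(\cM,\tau)}=\norm{(\mu(a_+)+\mu(b_-))\oplus(\mu(a_-)+\mu(b_+))}_E
\end{equation}
for self-adjoint $a,b\in E(\cM,\tau)$, where $\cM$ is an infinite factor and $E(\cM,\tau)$ consists of $\tau$-compact operators. They point out that no formula is known for general coefficients.

Formulas \eqref{eq:mult}--\eqref{eq:sa} have two features in common. Their right-hand sides do not change when $\cM$ is enlarged, and for matrices $a,b$ they can be evaluated by an algorithm whenever the norm of $E$ can. We show that both features are lost for general coefficients, except for a short list of norms.

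\subsection{Generalized derivations on factors of type II}
Fix $\gamma\in\{1,\infty\}$ and consider factors of type II$_\gamma$ with $\tau(1)=\gamma$. Let $E\ne\{0\}$ and put $\varphi(s)=\norm{\chi_{(0,s)}}_E$. We call $E$ \emph{exceptional} if every bounded function $f\ne0$ which is supported in a subset of $(0,\gamma)$ of finite measure satisfies
\[
\norm{f}_E=
\begin{cases}
\varphi(1)\norm{f}_\infty,&\gamma=1,\\
\norm{f}_\infty\,\varphi\big(\norm{f}_1/\norm{f}_\infty\big),&\gamma=\infty.
\end{cases}
\]
The second condition says exactly that $\norm f_E$ is a function of $\norm f_1$ and $\norm f_\infty$.

Let $\cR$ be the hyperfinite II$_1$ factor. A \emph{McDuff factor} is a II$_1$ factor $\cN\cong\cN\bar\otimes\cR$ with separable predual. Put $\cN^1=\cN$ and $\cN^\infty=\cN\bar\otimes B(\ell_2)$. A \emph{matrix pair} consists of $a,b\in M_n=M_n(\bC)$ and a rational number $T>0$, with $T=1$ if $\gamma=1$. Up to unitary conjugacy, there is only one embedding of $M_n$ into $\cN^\gamma$ under which the unit of $M_n$ has trace $T$. We may therefore define, suppressing $T$,
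\[
\Delta_\cN(a,b)=\norm{\delta_{a,b}}_{\cN^\gamma\to E(\cN^\gamma,\tau)}.
\]
A real function of matrices is \emph{computable} if some algorithm evaluates it, to any prescribed accuracy, on all matrices with entries in $\bQ+i\bQ$.

\begin{theorem}\label{main}
Let $\gamma\in\{1,\infty\}$ and let $E\neq\{0\}$ be a symmetrically normed function space.
\begin{enumerate}
\item[(i)] Suppose that $E$ is exceptional. Let $\cM$ be a factor of type II$_\gamma$, and let $a,b\in\cM$ have supports of finite trace and be not both zero. Then
\[
\norm{\delta_{a,b}}_{\cM\to E(\cM,\tau)}=
\begin{cases}
\varphi(1)\,r(a,b),&\gamma=1,\\[2pt]
r(a,b)\,\varphi\Big(\dfrac{\norm a_1+\norm b_1}{r(a,b)}\Big),&\gamma=\infty.
\end{cases}
\]
\item[(ii)] Suppose that $E$ is not exceptional. Then there are a McDuff factor $\cN\supset\cR$ and a matrix pair $(a,b)$ such that
\[
\norm{\delta_{a,b}}_{\cR^\gamma\to E(\cR^\gamma,\tau)}<\norm{\delta_{a,b}}_{\cN^\gamma\to E(\cN^\gamma,\tau)}.
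\]
Moreover, the function $\Delta_\cR$ is not computable.
\end{enumerate}
\end{theorem}

Thus, in case (ii), no expression built from singular values, spectra, numerical ranges or joint $*$-moments of $a$ and $b$ can give the norm of $\delta_{a,b}$. The next theorem identifies the information about the factor which this norm does carry. Here $\omega$ is a free ultrafilter on $\mathbb N$ and $\cN^\omega$ is the tracial ultrapower.

\begin{theorem}\label{main2}
Suppose that $E$ is not exceptional. For McDuff factors $\cN_1$ and $\cN_2$, the following are equivalent:
\begin{enumerate}
\item[(i)] $\Delta_{\cN_1}(a,b)\le\Delta_{\cN_2}(a,b)$ for all matrix pairs $(a,b)$;
\item[(ii)] $\cN_1$ embeds into $\cN_2^\omega$.
\end{enumerate}
\end{theorem}

In particular, for each single non-exceptional norm, the assertion that $\Delta_\cN$ is independent of $\cN$ is equivalent to a positive solution of the Connes embedding problem. Theorem~\ref{main}(ii) uses the theorem $\mathrm{MIP}^*=\mathrm{RE}$ of Ji, Natarajan, Vidick, Wright and Yuen \cite{MIP}, whereas Theorem~\ref{main2} does not.

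\subsection{Inner derivations into $L_p$-spaces and Schatten classes}
In the original setting of Question~\ref{q}, the trace class is easy. Moving finite rank operators $a,b$ into orthogonal corners gives $\norm{\delta_{a,b}}_{B(\cH)\to C_1}=\norm a_1+\norm b_1$. The case $p=\infty$ is \eqref{eq:St}. Between these endpoints, the problem is intractable even for inner derivations. We regard matrices as finite rank operators on $\cH=\ell_2$.

\begin{theorem}\label{main3}
Let $1<p<\infty$ be rational.
\begin{enumerate}
\item[(i)] For $E=L_p$, Theorems~\ref{main}(ii) and~\ref{main2} remain true if only pairs with $a=b$ are allowed.
\item[(ii)] The limit $\lim_{k\to\infty}k^{-1/p}\norm{\delta_{a\otimes1_k}}_{B(\cH)\to C_p}$ exists for every matrix $a$, and it is not a computable function of $a$.
\item[(iii)] There is $C=C(p)$ such that it is NP-hard to compute $\norm{\delta_a}_{B(\cH)\to C_p}$ with error at most $n^{-C}$, given $a\in M_n(\bQ+i\bQ)$ with $\norm a_\infty\le2$.
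\end{enumerate}
\end{theorem}

Rationality of $p$ is needed only in the statements about algorithms.

The closest earlier result is due to Gangbo, Jekel, Nam and Shlyakhtenko \cite{GJNS}. Building on Haagerup and Musat \cite{HM} and on \cite{MIP}, they showed that an $L_2$-optimal coupling of two long tuples of matrices may require an algebra which does not embed into $\cR^\omega$. That second moments detect such embeddings goes back to Kirchberg \cite{Ki}, and the idea of storing mixed moments in the distribution of one operator with matrix coefficients appears in Collins and Dykema \cite{CD}. Goldbring and Hart \cite{GH} deduced from \cite{MIP} that the universal theory of $\cR$ is not computable. For hardness of the norm of an arbitrary linear map on matrices, see \cite{BRS}.

Here we have only two coefficients, and the norm need be neither smooth nor strictly convex. We first find a point near which the norm of $E$ behaves like that of $L_1$ on a short interval. This lets us read off from $\Delta_\cN$ the $L_2$-distance between a matrix and the unitary orbit of a \emph{unitary} matrix (Proposition~\ref{local}). We then show that these distances already encode all mixed moments of projections in $\cN$ (Proposition~\ref{code}).

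\section{Preliminaries}

\subsection{Symmetric spaces}
We refer to \cite{DPS,LSZ} for $\tau$-measurable operators and their singular value functions. A symmetrically normed function space is a normed space $E$ of measurable functions on $(0,\infty)$ such that $g\in E$ and $\mu(f)\le\mu(g)$ imply $f\in E$ and $\norm f_E\le\norm g_E$. The space $E(\cM,\tau)=\{x:\mu(x)\in E\}$ is normed by $\norm x_E=\norm{\mu(x)}_E$ \cite{KS,LSZ}.

We write $f\prec\prec g$ if $\int_0^t\mu(f)\le\int_0^t\mu(g)$ for all $t>0$. We write $f\vartriangleleft g$ if there is $\lambda\in\mathbb N$ such that $\int_{\lambda s}^t\mu(f)\le\int_s^t\mu(g)$ whenever $0\le\lambda s\le t$. The latter relation implies $\norm f_E\le\norm g_E$ \cite[Corollary 3.4.3]{LSZ}. The next lemma is standard.

\begin{lemma}\label{mono}
Let $f,g,f_k$ be bounded functions with supports of finite measure.
\begin{enumerate}
\item[(i)] If $f\prec\prec g$, then $\norm f_E\le\norm g_E$.
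\item[(ii)] If $\lim_{k\to\omega}\norm{\mu(f_k)-\mu(f)}_1=0$, then $\norm f_E\le\lim_{k\to\omega}\norm{f_k}_E$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume that $f,g\ne0$. Fix $0<\varepsilon<1$.

(i) Let $\mu(f)$ and $\mu(g)$ vanish beyond $T$. For $\lambda s\le t\le T$ we have
\[
\int_0^s\mu(g)\le\frac t\lambda\norm g_\infty\le\frac{T\norm g_\infty}{\lambda\norm g_1}\int_0^t\mu(g).
\]
Taking $\lambda$ large, we obtain $(1-\varepsilon)f\vartriangleleft g$.

(ii) Choose $s_0>0$ with $\mu(s_0;f)\ge(1-\varepsilon)\norm f_\infty$. For $\omega$-almost all $k$, we have $\int_0^s\mu(f_k)\ge(1-\varepsilon)\int_0^s\mu(f)$ for every $s\ge s_0$. By concavity, $\int_0^s\mu(f_k)\ge(1-\varepsilon)^2s\norm f_\infty$ for $s<s_0$. Hence $(1-\varepsilon)^2f\prec\prec f_k$, and (i) applies.
\end{proof}

In particular, $\varphi(s)$ is non-decreasing and $\varphi(s)/s$ is non-increasing. Hence $(s,t)\mapsto t\varphi(s/t)$ is continuous on $(0,\infty)^2$ and non-decreasing in each variable.

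\subsection{Unitary orbits}
Let $U(\cM)$ be the unitary group of $\cM$. By the Russo--Dye theorem,
\begin{equation}\label{eq:RD}
\norm{\delta_{a,b}}_{\cM\to E(\cM,\tau)}=\sup_{u\in U(\cM)}\norm{a-ubu^*}_E,\qquad a,b\in E(\cM,\tau).
\end{equation}
This is a Lipschitz function of $(a,b)$. So if $\Delta_\cR$ is computable, it can also be evaluated on matrices whose entries are computable numbers.

Suppose that $\cM$ is an infinite factor and $a,b\in e\cM e$, where $\tau(e)<\infty$. Let $\tilde e\ge e$ be a projection of trace $2\tau(e)$. Given $u\in U(\cM)$, choose $v\in U(\cM)$ with $ve=e$ and $v(e\vee ueu^*)v^*\le\tilde e$. The partial isometry $vue$ extends to some $u'\in U(\tilde e\cM\tilde e)$, and $v(a-ubu^*)v^*=a-u'bu'^*$. Thus the supremum in \eqref{eq:RD} may be taken over $U(\tilde e\cM\tilde e)$.

If $\cN$ is McDuff, then every non-zero finite corner of $\cN^\gamma$ is isomorphic to $\cN$. Hence, for $a,b\in M_n$,
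\begin{equation}\label{eq:corner}
\Delta_\cN(a,b)=\sup_{u\in U(M_k(\cN))}\norm{a-ubu^*}_E,\qquad k=\begin{cases}n,&\gamma=1,\\2n,&\gamma=\infty,\end{cases}
\end{equation}
where the unit of $M_n$ has trace $T$. For a finite factor $\cN$, we denote the normalized trace on $M_n(\cN)$ by $\tau_n$, and we put $\Tr=n\tau_n$.

\subsection{The theorem $\mathrm{MIP}^*=\mathrm{RE}$}
We use this theorem in its tracial form; see also \cite{GH}.

\begin{theorem}[\cite{MIP}]\label{mip}
There is an algorithm which assigns to each Turing machine finite sets $X,Y$ and rational numbers $\pi(x,x',y,y')$ with the following property. The supremum of
\[
\sum_{x,x'\in X}\ \sum_{y,y'\in Y}\pi(x,x',y,y')\,\tau\big(p^x_yp^{x'}_{y'}\big)
\]
over all families of projections $p^x_y\in\cR$ with $\sum_yp^x_y=1$, $x\in X$, equals $1$ if the machine halts, and is at most $1/2$ otherwise. Moreover, some II$_1$ factor with separable predual does not embed into $\cR^\omega$.
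\end{theorem}

Projections, finite partitions of unity and unitaries in an ultrapower lift to sequences of the same kind. The supremum is therefore the same over $\cR^\omega$, where it is attained. The condition $\|1-\sum_yp_y^x\|_2^2=0$ is affine in the first and second moments. So we obtain the following statement.
\begin{enumerate}
\item[(H)] From a Turing machine one can compute $m\in\mathbb N$ and finitely many rational affine equations in $\tau(p_i)$ and $\tau(p_ip_j)$, $1\le i\ne j\le m$, which have a solution in projections $p_1,\dots,p_m\in\cR^\omega$ if and only if the machine halts.
\end{enumerate}

\section{Proof of Theorems \ref{main} and \ref{main2}}\label{s3}

\subsection{Reduction to the orbit of a unitary matrix}
Given $T>0$ and $N\in\mathbb N$, divide $(0,T)$ into consecutive intervals $J_1,\dots,J_N$ of length $\ell=T/N$. We identify $x\in\bR^N$ with $\sum_ix_i\chi_{J_i}$ and put $\Phi(x)=\norm x_E$. The unit vectors of $\bR^N$ are denoted by $\mathbf e_i$.

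\begin{lemma}\label{point}
Suppose that $E$ is not exceptional. There are rational numbers $T>0$ and $0<\beta<1$, with $T=1$ if $\gamma=1$, having the following property. For every $\varepsilon>0$ there exist $N$, an index $2\le j\le N$ and a vector $d\in\bR^N$ with $d_1>\dots>d_N>0$, such that $\Phi$ is differentiable at $d$ and its gradient $g$ satisfies
\begin{equation}\label{eq:g}
g_j>0,\qquad g_{j-1}<(1+\varepsilon)g_j,\qquad\text{and, if }\gamma=\infty,\quad g_N<\beta g_j.
\end{equation}
\end{lemma}
\begin{proof}
\textbf{Step 1.} We construct rational numbers $T>2\eta>0$ and non-increasing step functions $z_0,z_1:(0,T)\to[0,1]$, with jumps at rational points, such that
\[
z_0=z_1=1\text{ on }(0,2\eta),\qquad\norm{z_0}_E<\norm{z_1}_E,
\]
and such that $\int z_0=\int z_1$ if $\gamma=\infty$.

Let $\gamma=1$. For $f$ supported in $(0,1)$ we have $\mu(s;f)\varphi(s)\le\norm f_E\le\varphi(1)\norm f_\infty$. Since $E$ is not exceptional, $\varphi(2\eta)<\varphi(1)$ for some rational $\eta>0$. Take $z_0=\chi_{(0,2\eta)}$ and $z_1=\chi_{(0,1)}$.

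Let $\gamma=\infty$. There is $f=\mu(f)$ with bounded support such that $\norm f_\infty=1$ and $\norm f_E\ne\varphi(\norm f_1)$. By Lemma~\ref{mono}, $\norm f_E<\varphi(\norm f_1)$. Choose $0<\theta<1$ and a rational $s<\norm f_1$ with $\norm f_E<\theta\varphi(s)$. Then choose rational $T>s>2\eta$ such that $f$ vanishes beyond $T$ and $f\ge\theta$ on $(0,2\eta)$. Put
\[
z_0=\chi_{(0,2\eta)}+\frac{s-2\eta}{T-2\eta}\chi_{(2\eta,T)},\qquad z_1=\chi_{(0,s)}.
\]
The concave function $t\mapsto\int_0^tf$ dominates the piecewise linear function $t\mapsto\theta\int_0^tz_0$ at $t=0,2\eta,T$. Hence $\theta z_0\prec\prec f$, and so $\norm{z_0}_E<\varphi(s)=\norm{z_1}_E$.

\textbf{Step 2.} Put $\sigma=\frac12(\norm{z_1}_E-\norm{z_0}_E)$, and fix a rational $\beta\in(0,1)$ with $1-\beta\le\sigma\eta/(T\varphi(\eta))$. Take $N$ such that $\eta=k\ell$ with $k\in\mathbb N$ and all jump points are multiples of $\ell$. Note that $k$ can be arbitrarily large.

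By Fubini's theorem, for almost every $v\in\bR^N$ the convex function $\Phi$ is differentiable at almost every point of the segment $[z_0+v,z_1+v]$. Choose such a $v$ with $v_1>\dots>v_N>0$, so small that $\Phi(z_1+v)-\Phi(z_0+v)>\sigma$. At some point $d$ of the segment, the gradient $g$ exists and $\langle g,z_1-z_0\rangle>\sigma$. Clearly $d_1>\dots>d_N>0$.

We have $\langle g,x\rangle\le\Phi(x)$ for all $x$, with equality at $d$. Testing on permutations and sign changes of $d$ gives $g_1\ge\dots\ge g_N\ge0$. Testing on $\chi_{(0,\eta)}$ gives $g_k\le\ell\varphi(\eta)/\eta$. Put $g_*=0$ if $\gamma=1$ and $g_*=g_N$ if $\gamma=\infty$. Then
\[
\sigma<\sum_{i>2k}(g_i-g_*)(z_1-z_0)_i\le N(g_{2k}-g_*),
\]
whence $g_{2k}-g_*>(1-\beta)g_k$. It follows that $g_j>0$ and $g_*<\beta g_j$ for $k<j\le2k$. It also follows that $g_k/g_{2k}<(1-\beta)^{-1}$, so one of these indices satisfies $g_{j-1}/g_j<(1-\beta)^{-1/k}$. This is less than $1+\varepsilon$ when $k$ is large.
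\end{proof}

We need a first order perturbation estimate whose constant does not depend on the algebra.

\begin{lemma}\label{pert}
Let $q_0,\dots,q_N\in\cM$ be projections with sum $1$ and $\tau(1-q_0)=T$. Let $d_1>\dots>d_N>d_0=0$ and $D=\sum_id_iq_i$. For $x\in\cM$ with $\mu(x)\le2\chi_{(0,T)}$, put
\[
x^\circ=q_0xq_0+\sum_{i=1}^Nq_i(\re x)q_i.
\]
Then
\[
\big|\norm{D+tx}_E-\norm{D+tx^\circ}_E\big|\le K(d)t^2,\qquad t>0,
\]
where $K(d)=(2C^2d_1+8C)\varphi(T)$ and $C=4(N+1)^2/\min_{i\ne l}|d_i-d_l|$.
\end{lemma}
\begin{proof}
The operators
\[
A=\sum_{i\ne l}\frac{q_i(x+x^*)q_l}{2(d_l-d_i)},\qquad B=\sum_{(i,l)\ne(0,0)}\frac{q_i(x-x^*)q_l}{2(d_l+d_i)}
\]
are skew-adjoint. So are $X=B+A$ and $Y=B-A$. These have norm at most $C$, and $XD+DY=x-x^\circ$. Hence $e^{tX}(D+tx^\circ)e^{tY}-(D+tx)$ equals
\[
(e^{tX}-1-tX)De^{tY}+tXD(e^{tY}-1)+D(e^{tY}-1-tY)+t(e^{tX}x^\circ e^{tY}-x^\circ).
\]
The norm of this operator in $E(\cM,\tau)$ is at most $t^2(2C^2\norm D_E+2C\norm{x^\circ}_E)$. It remains to note that $e^{tX}$ and $e^{tY}$ are unitary, that $\norm D_E\le d_1\varphi(T)$, and that $\mu(x^\circ)\le2\chi_{(0,2T)}$.
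\end{proof}

For $c\in M_n$ and a unitary matrix $w\in M_n$, define
\[
h_\cN(c,w)=\sup_{u\in U(M_n(\cN))}\re\tau_n(c^*uwu^*).
\]

\begin{lemma}\label{contr}
Let $\norm c_\infty\le1$, $\re w\ge\alpha>0$ and $\theta>0$. For every contraction $z\in M_n(\cN)$,
\[
\re\tau_n\big(w^*z^*(1+\theta c)z\big)\le\re\tau_n(w)+\theta h_\cN(c,w)-(\alpha-2\theta)\tau_n(1-z^*z).
\]
\end{lemma}
\begin{proof}
Put $s=\tau_n(1-z^*z)$. Then $\re\tau_n(w^*z^*z)\le\re\tau_n(w)-\alpha s$. Write $z=u|z|$ with $u$ unitary. Since $\tau_n(|z-u|)=\tau_n(1-|z|)\le s$, we also have $\re\tau_n(w^*z^*cz)\le h_\cN(c,w)+2s$.
\end{proof}

\begin{proposition}\label{local}
Suppose that $E$ is not exceptional. There is a rational $\alpha\in(0,1)$ such that the following hold on the set of pairs $(c,w)$ with $\norm c_\infty\le1$, $w$ unitary and $\re w\ge\alpha$.
\begin{enumerate}
\item[(i)] If $\cN_1,\cN_2$ are McDuff and $\Delta_{\cN_1}\le\Delta_{\cN_2}$, then $h_{\cN_1}\le h_{\cN_2}$.
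\item[(ii)] If $\Delta_\cR$ is computable, then some algorithm evaluates $h_\cR(c,w)$, to any accuracy, for $c,w$ with computable entries.
\end{enumerate}
\end{proposition}
\begin{proof}
\textbf{Step 1.} Take $T$ and $\beta$ from Lemma~\ref{point}, put $\alpha=(1+\beta)/2$, and fix a rational $\theta>0$ with $3\theta\le\alpha-\beta$. Apply Lemma~\ref{point} with $\varepsilon=\theta^2$. By differentiability, every sufficiently small $t>0$ satisfies
\begin{equation}\label{eq:t}
\begin{gathered}
4t<\min\{d_1-d_2,\dots,d_{N-1}-d_N,d_N\},\\
\max_{x\in[-4,4]^N}\big|\Phi(d+tx)-\Phi(d)-t\langle g,x\rangle\big|+K(d)t^2<t\theta^2g_j.
\end{gathered}
\end{equation}
From now on we use only the inequalities \eqref{eq:g} and \eqref{eq:t}.

Let $\cN$ be any McDuff factor and $\cM=\cN^\gamma$. Embed $M_N\otimes M_n$ into $\cM$ so that its unit has trace $T$. Put $q_i=e_{ii}\otimes1$ for $1\le i\le N$, and $q_0=1-\sum_{i\geq 1}q_i$. Thus $q_0=0$ if $\gamma=1$. Write $q=q_j$ and identify $q\cM q$ with $M_n(\cN)$, so that $c,w\in q\cM q$ and $\tau=\ell\tau_n$ on $q\cM q$. With $D=\sum_{i\geq 1}d_iq_i$ and the unitary $v=w-(1-q)$, define a matrix pair by
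\[
a=t(q+\theta c),\qquad b=-vD.
\]
It does not depend on $\cN$. We claim that
\begin{equation}\label{eq:local}
\Big|\Delta_\cN(a,b)-\Phi(d)-tg_j\big(\re\tau_n(w)+\theta h_\cN(c,w)\big)\Big|\le5t\theta^2g_j.
\end{equation}

\textbf{Step 2.} Let $u\in U(\cM)$, $a'=u^*(q+\theta c)u$ and $x=v^*a'$. Then
\[
\norm{a-ubu^*}_E=\norm{D+tx}_E.
\]
We compute the blocks of $x^\circ$. If $i\ne0,j$, the $i$th block is $-q_i(\re a')q_i\le0$. With $z=quq$, the other two blocks are
\[
y=\re\big(w^*z^*(q+\theta c)z\big)\qquad\text{and}\qquad y_0=-q_0a'q_0.
\]
Put $\xi=\tau(y)/\ell\in[-2,2]$ and $\zeta=\norm{y_0}_1/\ell\in[0,2]$. The operator $a'$ lies in the corner determined by $q'=u^*qu$, so H\"older's inequality gives
\[
\norm{y_0}_1\le(1+\theta)\tau(q'q_0)\le(1+\theta)\tau(q'(1-q))=(1+\theta)\tau(q-z^*z).
\]
Since $\alpha-2\theta\ge\beta(1+\theta)$, Lemma~\ref{contr} yields
\begin{equation}\label{eq:xi}
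\xi+\beta\zeta\le\re\tau_n(w)+\theta h_\cN(c,w).
\end{equation}

By the first line of \eqref{eq:t}, we have $|D+tx^\circ|\le D+ty+t|y_0|$, and the spectra of the blocks on the right are ordered in the same way as the numbers $d_i$. Hence
\[
\mu(D+ty+t|y_0|)=(d-2t\mathbf e_j)+f_1+f_2,
\]
where $f_1\ge0$ is supported in $J_j$ and has integral $t\ell(\xi+2)$, while $f_2\ge0$ is supported in $(T,\infty)$ and has integral $t\ell\zeta$. Move the mass of $f_1$ to $J_{j-1}$ and the mass of $f_2$ to $J_N$. Both moves are to the left, so no integral over an interval $(0,s)$ decreases. Thus
\[
\mu(D+tx^\circ)\prec\prec d+t\big((\xi+2)\mathbf e_{j-1}-2\mathbf e_j+\zeta\mathbf e_N\big).
\]
Here $\zeta=0$ if $\gamma=1$, and $j<N$ if $\gamma=\infty$. By Lemmas~\ref{mono} and~\ref{pert}, together with \eqref{eq:t} and \eqref{eq:g},
\begin{align*}
\norm{a-ubu^*}_E&\le\Phi(d)+t\big((\xi+2)g_{j-1}-2g_j+\zeta g_N+\theta^2g_j\big)\\
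&\le\Phi(d)+tg_j(\xi+\beta\zeta+5\theta^2).
\end{align*}
In view of \eqref{eq:xi}, this is the upper bound in \eqref{eq:local}.

For the lower bound, take $u=z+(1-q)$ with $z\in U(q\cM q)$. Then $x^\circ=y$, and averaging over $J_j$ gives $d+t\xi\mathbf e_j\prec\prec\mu(D+ty)$. Therefore
\[
\norm{a-ubu^*}_E\ge\Phi(d)+tg_j(\xi-\theta^2).
\]
The supremum of $\xi$ over these $z$ is $\re\tau_n(w)+\theta h_\cN(c,w)$. This proves \eqref{eq:local}.

\textbf{Step 3.} Under the hypothesis of (i), estimate \eqref{eq:local} gives $h_{\cN_1}\le h_{\cN_2}+10\theta$. Letting $\theta\to0$ proves (i).

Suppose that $\Delta_\cR$ is computable. Then so is $\Phi(x)=\Delta_\cR(\diag x,0)$, which is $\varphi(T)$-Lipschitz for the maximum norm. The rational numbers $T$ and $\beta$ depend only on $E$. Conditions \eqref{eq:g} and \eqref{eq:t} are strict inequalities, so they have a solution $(N,j,d,g,t)$ with $d,g,t$ rational, and any such solution can be confirmed by a finite computation. We find one by testing all rational candidates in parallel. Then \eqref{eq:local} determines $h_\cR(c,w)$ with error at most $6\theta$, which proves (ii).
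\end{proof}

\subsection{Encoding projections in one unitary}
Fix a rational $\alpha\in(0,1)$. Let $\cP$ be the set of probability measures on the arc $\bT_\alpha=\{z\in\bT:\re z\ge\alpha\}$. Each $\nu\in\cP$ is the distribution of $e^{i\psi_\nu}$ for a non-decreasing function $\psi_\nu:(0,1)\to[-\arccos\alpha,\arccos\alpha]$. The metric $\norm{\psi_\nu-\psi_{\nu'}}_1$ induces the weak topology on $\cP$, which is compact. For a contraction $c\in M_n$, put
\[
h_\cN(c,\nu)=\sup\{\re\tau_n(c^*v):\ v\in U(M_n(\cN))\text{ has distribution }\nu\}.
\]

\begin{lemma}\label{nu}
Let $\cN$ be a McDuff factor.
\begin{enumerate}
\item[(i)] The function $\nu\mapsto h_\cN(c,\nu)$ is $1$-Lipschitz on $\cP$.
\item[(ii)] $h_\cN(c,\nu)$ is the maximum of $\re\tau_n(c^*v)$ over all $v\in U(M_n(\cN^\omega))$ with distribution $\nu$.
\item[(iii)] If $\nu\in\cP$ is the distribution of a unitary $w\in M_{nk}$, then $h_\cN(c,\nu)=h_\cN(c\otimes1_k,w)$.
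\end{enumerate}
\end{lemma}
\begin{proof}
In a II$_1$ factor, a unitary $v$ with distribution $\nu$ has the form $e^{i\psi_\nu(x)}$, where $x=x^*$ is uniformly distributed on $(0,1)$. Comparing $v$ with $e^{i\psi_{\nu'}(x)}$ proves (i).

A maximizing sequence for $h_\cN(c,\nu)$ defines a unitary in $M_n(\cN^\omega)$ with distribution $\nu$. Conversely, such a unitary lifts to unitaries with spectra in $\bT_\alpha$, whose distributions tend to $\nu$ along $\omega$. Hence (ii) follows from (i).

For (iii), note that $M_k(\cN)\cong\cN$, and that two unitaries in a II$_1$ factor with the same finitely supported distribution are conjugate.
\end{proof}

\begin{proposition}\label{code}
Let $m\ge1$ and $r\ge2$. Let $I=(i_1,\dots,i_s)$ range over the sequences of distinct elements of $\{1,\dots,m\}$ with $1\le s\le r$. There exist $n$, a partial isometry $c\in M_n$ and Lipschitz functions $f',f'',f_I$ on $\bT$, all computable from $m,r,\alpha$, with the following property. For a II$_1$ factor $\cN$, a unitary $v\in M_n(\cN)$ and projections $p_1,\dots,p_m\in\cN$, consider the conditions
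\begin{gather}
\re\tau_n(c^*v)=\tau_n(c^*c),\qquad\tau_n(f'(v))=\tau_n(f''(v))=0,\label{eq:c1}\\
\tau_n(f_I(v))=\tau(p_{i_1}\cdots p_{i_s})\quad\text{for all }I.\label{eq:c2}
\end{gather}
\begin{enumerate}
\item[(i)] For any projections $p_1,\dots,p_m$, some $v$ with spectrum in $\bT_\alpha$ satisfies \eqref{eq:c1} and \eqref{eq:c2}.
\item[(ii)] For any $v$ satisfying \eqref{eq:c1}, some projections $p_1,\dots,p_m$ satisfy \eqref{eq:c2}.
\end{enumerate}
\end{proposition}
\begin{proof}
\textbf{Step 1.} Put $L=(r+1)^{m^2}$ and
\[
l_{ij}=L+(r+1)^{(i-1)m+j-1},\qquad1\le i,j\le m.
\]
A sum of at most $r$ of these numbers, with repetitions allowed, is smaller than $(r+1)L$, and a sum of more than $r$ of them is larger. By expansion in base $r+1$, a sum of at most $r$ of them therefore has only one representation as a sum of numbers $l_{ij}$, up to order.

Let $M=2(r+3)L+1$, $n=Mm$ and $\sigma=1/(2m^2)$. For each $M$th root of unity $\zeta$, define
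\[
Q_\zeta=\frac1M\Big(1+\sigma\sum_{i,j}\big(\zeta^{-l_{ij}}e_{ij}+\zeta^{l_{ij}}e_{ji}\big)\Big)\in M_m.
\]
These matrices are positive and their sum is $1$. Form their Naimark dilation, which consists of the isometry $V:\bC^m\to\bC^n$, $V\xi=(Q_\zeta^{1/2}\xi)_\zeta$, and the unitary $W=\bigoplus_\zeta\zeta1_m$. For $1\le k<(r+1)L$, we have $\Tr W^k=0$ and
\begin{equation}\label{eq:Ck}
G_k:=V^*W^kV=\sum_\zeta\zeta^kQ_\zeta=\begin{cases}\sigma e_{ij},&k=l_{ij},\\0,&k\notin\{l_{ij}\}_{i,j}.\end{cases}
\end{equation}

\textbf{Step 2.} The unitaries $w\in M_n(\cN)$ satisfying $(w-W)(1-VV^*)=0$ are exactly the operators
\[
w_Y=W(1+VYV^*),\qquad1+Y\in U(M_m(\cN)).
\]
Expand $w_Y^k$ for $1\le k<(r+1)L$. A choice of $s\ge1$ out of $k$ cyclically ordered places for the factor $VYV^*$, with one of them marked, amounts to a starting place together with a decomposition $k=k_1+\dots+k_s$ into positive integers. Hence
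\begin{equation}\label{eq:mom}
\Tr(w_Y^k)=\sum_{s\ge1}\frac ks\sum_{k_1+\dots+k_s=k}\Tr(G_{k_1}Y\cdots G_{k_s}Y).
\end{equation}
By \eqref{eq:Ck} and the uniqueness of representations,
\[
\Tr(w_Y^k)=\begin{cases}
k\sigma\,\tau(Y_{ii}),&k=l_{ii},\\
\frac12k\sigma^2\tau(Y_{ii}^2),&k=2l_{ii},\\
k\sigma^2\tau(Y_{ij}Y_{ji}),&k=l_{ii}+l_{jj},\ i\ne j.
\end{cases}
\]
In particular, $\Tr Y$ and $\Tr Y^2$ are the traces of fixed polynomials in $w_Y$.

Put $\lambda=e^{i/M}$. On $\bT$, the function $|(z-1)(z-\lambda)|^2$ is a linear combination of $z^{-2},\dots,z^2$. Applying this to the unitary $1+Y$, we obtain trigonometric polynomials $g',g''$, independent of $\cN$ and $Y$, such that
\[
\tau_n(g'(w_Y))=\Tr\big(|Y(Y+1-\lambda)|^2\big),\qquad\tau_n(g''(w_Y))=\sum_{i\ne j}\tau(Y_{ij}Y_{ji}).
\]
The first expression vanishes if and only if $Y=(\lambda-1)P$ for a projection $P$. In that case, the second equals $(\lambda-1)^2\sum_{i\ne j}\norm{P_{ij}}_2^2$. So both vanish if and only if
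\begin{equation}\label{eq:Y}
Y=(\lambda-1)\diag(p_1,\dots,p_m)\quad\text{for some projections }p_i\in\cN.
\end{equation}
For such $Y$, apply \eqref{eq:mom} with $k=l_{i_1i_2}+l_{i_2i_3}+\dots+l_{i_si_1}$. Since $Y$ is diagonal and the indices are distinct, only the $s$ cyclic orderings of the summands contribute. We get
\[
\Tr(w_Y^k)=k\sigma^s(\lambda-1)^s\tau(p_{i_1}\cdots p_{i_s}).
\]
Hence $\tau(p_{i_1}\cdots p_{i_s})=\tau_n(g_I(w_Y))$, where $g_I$ is a fixed multiple of $z^k$.

\textbf{Step 3.} It remains to move the spectrum into $\bT_\alpha$. Since $M$ is odd, the distance from $-1$ to the spectrum of $W$ is $2\sin\frac\pi{2M}\ge2/M$. If \eqref{eq:Y} holds, then $\norm{w_Y-W}_\infty\le1/M$, so $|1+z|\ge1/M$ on the spectrum of $w_Y$. Consider the homeomorphism
\[
\phi(z)=\frac{z+\rho}{1+\rho z},\qquad\rho=1-\frac{1-\alpha}{4M},
\]
of $\bT$. As $|1+\rho z|\ge\frac12|1+z|$ on $\bT$, we have $|\phi(z)-1|\le4M(1-\rho)=1-\alpha$ on the spectrum of $w_Y$. Thus $\phi(w_Y)$ has spectrum in $\bT_\alpha$.

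Let $e\in M_n$ be the range projection of $(1+\rho W)(1-VV^*)$, and put $c=\phi(W)e$. Every unitary $w$ satisfies
\[
\phi(w)-\phi(W)=(1-\rho^2)(1+\rho w)^{-1}(w-W)(1+\rho W)^{-1}.
\]
Therefore $\phi(w)e=c$ if and only if $w=w_Y$ for some $Y$. On the other hand, for a unitary $v$,
\[
\tau_n(|ve-c|^2)=2\tau_n(c^*c)-2\re\tau_n(c^*v).
\]
So the first condition in \eqref{eq:c1} holds if and only if $v=\phi(w_Y)$ for some $Y$. Both assertions now follow from Step 2, with $f'=g'\circ\phi^{-1}$, $f''=g''\circ\phi^{-1}$ and $f_I=g_I\circ\phi^{-1}$.
\end{proof}

\subsection{Conclusion of the proofs}

\begin{proof}[Proof of Theorem \ref{main2}]
(ii)$\Rightarrow$(i). Let $k$ be as in \eqref{eq:corner}. A unitary $u\in M_k(\cN_1)\subset M_k(\cN_2)^\omega$ lifts to unitaries $u_i\in M_k(\cN_2)$. The moments of $|a-u_ibu_i^*|^2$ converge along $\omega$ to those of $|a-ubu^*|^2$. Hence the singular value functions converge in $L_1$, and Lemma~\ref{mono}(ii) gives $\norm{a-ubu^*}_E\le\Delta_{\cN_2}(a,b)$.

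(i)$\Rightarrow$(ii). Take $\alpha$ from Proposition~\ref{local}. Distributions of unitary matrices are dense in $\cP$. So Proposition~\ref{local}(i) and Lemma~\ref{nu} give $h_{\cN_1}(c,\nu)\le h_{\cN_2}(c,\nu)$ for every contraction $c$ and every $\nu\in\cP$.

Let $p_1,\dots,p_m\in\cN_1$ be projections and $r\ge2$. Take $c$ and $v$ from Proposition~\ref{code}(i), and let $\nu$ be the distribution of $v$. Since $c$ is a partial isometry,
\[
\tau_n(c^*c)\le h_{\cN_1}(c,\nu)\le h_{\cN_2}(c,\nu)\le\tau_n(c^*c).
\]
By Lemma~\ref{nu}(ii), there is $v'\in U(M_n(\cN_2^\omega))$ with distribution $\nu$ which satisfies \eqref{eq:c1}. Proposition~\ref{code}(ii) provides projections $p_i'\in\cN_2^\omega$ with
\[
\tau(p'_{i_1}\cdots p'_{i_s})=\int f_I\,d\nu=\tau(p_{i_1}\cdots p_{i_s})
\]
for distinct indices and $s\le r$. In particular, $\norm{p_i'-p_j'}_2=\norm{p_i-p_j}_2$. Listing each projection $r$ times, we can therefore drop the requirement that the indices be distinct.

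Now let $(p_i)_{i\ge1}$ be projections generating $\cN_1$. By the above and by lifting, for each $r$ there are projections $p_{1,r},\dots,p_{r,r}\in\cN_2$ whose mixed moments of order at most $r$ differ from those of $p_1,\dots,p_r$ by at most $1/r$. The map $p_i\mapsto(p_{i,r})_{r\ge i}$ preserves all mixed moments, so it extends to an embedding of $\cN_1$ into $\cN_2^\omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(i) Every non-zero closed ideal of $\cM$ contains the projections of finite trace. Hence any irreducible representation which does not vanish on these projections is faithful. By Kaplansky's density theorem and \eqref{eq:St}, $\norm{\delta_{a,b}}_{\cM\to\cM}=r(a,b)$. This settles the case $\gamma=1$.

Let $\gamma=\infty$. The upper bound follows from the monotonicity of $(s,t)\mapsto t\varphi(s/t)$. By continuity of this function, it remains to approach the maximal uniform norm and the maximal trace norm of $\delta_{a,b}(u)$ with the same unitary $u$.

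Fix $0<\varepsilon<r(a,b)$. Choose $u_1\in U(\cM)$ and a projection $e$ with $\tau(e)\le\varepsilon$ and $\norm{\delta_{a,b}(u_1)e}_\infty\ge r(a,b)-\varepsilon$. Choose $u_0\in U(\cM)$ such that $a$ and $u_0bu_0^*$ lie in orthogonal corners. Let $f$ be the supremum of $e$ and the range projection of $be$. The partial isometry $u_0^*u_1f$ lies in a corner $g\cM g$ with $\tau(g)\le4\varepsilon$, and it extends to some $v\in U(g\cM g)$. Put $u=u_0(v+1-g)$. Then $uf=u_1f$, and so $\delta_{a,b}(u)e=\delta_{a,b}(u_1)e$. Also $\norm{u-u_0}_1\le8\varepsilon$, whence
\[
\norm{\delta_{a,b}(u)}_1\ge\norm a_1+\norm b_1-8\varepsilon(\norm a_\infty+\norm b_\infty).
\]
Letting $\varepsilon\to0$ completes the proof of (i).

(ii) By Theorem~\ref{mip}, there is a II$_1$ factor $\cN_0$ with separable predual which does not embed into $\cR^\omega$. The first assertion follows from Theorem~\ref{main2} applied to $\cN_1=\cN_0\bar\otimes\cR$ and $\cN_2=\cR$.

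Suppose that $\Delta_\cR$ is computable. Given a Turing machine, write the equations in (H) as $\Lambda_1=\dots=\Lambda_l=0$. Apply Proposition~\ref{code} with $r=2$, and define $F:\cP\to[0,\infty)$ by
\[
F(\nu)=\tau_n(c^*c)-h_\cR(c,\nu)+\Big|\int f'd\nu\Big|+\Big|\int f''d\nu\Big|+\sum_{i=1}^l\Big|\Lambda_i\Big(\Big(\int f_Id\nu\Big)_I\Big)\Big|.
\]
By Lemma~\ref{nu}(ii) and Proposition~\ref{code} for the factor $\cR^\omega$, the function $F$ has a zero if and only if the equations have a solution in $\cR^\omega$. Thus $\min_\cP F>0$ if and only if the machine does not halt.

The function $F$ is Lipschitz with a computable constant. Approximating the monotone functions $\psi_\nu$ by step functions with rational values, we can list a finite $\varepsilon$-net of $\cP$ which consists of distributions of diagonal unitary matrices. On this net, $F$ can be evaluated by Lemma~\ref{nu}(iii) and Proposition~\ref{local}(ii). So $\min_\cP F$ can be computed to any accuracy, and if it is positive, we shall eventually know this. Running the machine at the same time decides the halting problem, which is impossible.
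\end{proof}

\section{Proof of Theorem \ref{main3}}

Fix $1<p<\infty$ and put $\kappa=\min\{1,p-1\}$. In this section, constants denoted by $C$ or implied by $O(\cdot)$ depend only on $p$. Let $\cN$ be either $\bC$ or a McDuff factor, and let $\cM=\cN\bar\otimes B(\ell_2)$ carry its usual trace $\Tr$. For $x$ with polar decomposition $v|x|$, put $\cD(x)=v|x|^{p-1}$. For $c,y\in M_m$, put
\[
H_\cN(c,y)=\sup\{\re\Tr(c^*ZyZ^*):\ Z\in M_m(\cN),\ \norm Z_\infty\le1\}.
\]
The first lemma says that a matrix close to a projection is farthest from those of its conjugates which lie in an orthogonal corner.

\begin{lemma}\label{growth}
There is $\varepsilon_p\in(0,\frac12)$ with the following property. Let $P\in\cM$ be the unit of $M_m$, and let $b\in M_m$ satisfy $\norm{b-P}_\infty\le\varepsilon_p$. Then
\[
\norm{b-ubu^*}_p^p\le2\norm b_p^p-\varepsilon_p\norm{PuP}_2^2,\qquad u\in U(\cM).
\]
\end{lemma}
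\begin{proof}
Put $Z=PuP$ and $s=\norm Z_2$, and fix an integer $k$ with $2k>p$. Let $b'\in M_m$ satisfy $\norm{b'}_\infty\le2$. We have $b'-ub'u^*=SBS^*$, where $S$ is the row $(P,uP)$ and $B=b'\oplus(-b')$. Hence
\[
\norm{b'-ub'u^*}_{2k}^{2k}=\Tr\Big(\big(B^*(1+\Xi)B(1+\Xi)\big)^k\Big),\qquad\Xi=\begin{pmatrix}0&Z\\Z^*&0\end{pmatrix}.
\]
Expand in powers of $\Xi$. The constant term is $2\norm{b'}_{2k}^{2k}$, and the linear terms vanish. For $b'=P$, the remaining terms add up to $2\Tr((P-Z^*Z)^k-P)\le-2s^2$. Each of them contains at least two factors $\Xi$, so it changes by $O(\norm{b'-P}_\infty s^2)$ when $P$ is replaced by $b'$. Thus
\begin{equation}\label{eq:even}
\norm{b'-ub'u^*}_{2k}^{2k}\le2\norm{b'}_{2k}^{2k}-(2-C\norm{b'-P}_\infty)s^2.
\end{equation}

We interpolate between \eqref{eq:even} and the triangle inequality in $L_1$. Write $b=v|b|$ and $x=b-ubu^*=v_x|x|$. Put $\eta=1-\frac1{2k}$, and define $\vartheta\in(0,1)$ by $\vartheta\eta=1-\frac1p$. On the strip $0\le\re z\le1$, consider
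\[
b_z=v|b|^{p(1-\eta z)},\qquad F(z)=\Tr\big((b_z-ub_zu^*)|x|^{p\eta z}v_x^*\big).
\]
The function $F$ is bounded, continuous and holomorphic in the interior, and $F(\vartheta)=\norm x_p^p$. If $\varepsilon_p$ is small, then $\norm{b_z}_\infty\le2$ and $\norm{b_z-P}_\infty\le C\varepsilon_p(1+|z|)$. For real $t$ we have $|F(it)|\le2\norm b_p^p$. By \eqref{eq:even} and the inequalities of H\"older and Young,
\[
|F(1+it)|\le\frac1{2k}\Big(2\norm b_p^p-\big(2-C\varepsilon_p(1+|t|)\big)s^2\Big)+\eta\norm x_p^p.
\]
The harmonic measure at $\vartheta$ has a finite first moment and gives mass $\vartheta$ to the line $\re z=1$. Integrating against it, we obtain for small $\varepsilon_p$ that
\[
\norm x_p^p\le\frac2p\norm b_p^p-\frac\vartheta{2k}s^2+\Big(1-\frac1p\Big)\norm x_p^p.
\]
This is the assertion, once $\varepsilon_p\le p\vartheta/(2k)$.
\end{proof}

\begin{lemma}\label{inner}
Let $b$ be as in Lemma~\ref{growth}, let $c\in M_m$ be a contraction, and let $0<t\le1$. For $a=b\oplus(-tc)\in M_{2m}$, we have
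\[
\norm{\delta_a}_{\cM\to L_p(\cM)}^p=2\norm b_p^p+2pt\,H_\cN(c,\cD(b))+O(m^2t^{1+\kappa/2}).
\]
\end{lemma}
\begin{proof}
As explained before \eqref{eq:corner}, we may work in $M_{4m}(\cN)$. Let $P$ and $Q$ be the units of the corners containing $b$ and $c$, and put $y=\cD(b)$.

For $x,x'\in M_{4m}(\cN)$ of norm at most $6$, we have
\begin{equation}\label{eq:holder}
\norm{\cD(x)-\cD(x')}_2\le C\sqrt m\norm{x-x'}_2^\kappa.
\end{equation}
Indeed, passing to off-diagonal $2\times2$ matrices, we may assume that $x$ and $x'$ are self-adjoint. Then $\norm{f(x)-f(x')}_2^2=\iint|f(\lambda)-f(\lambda')|^2\,d\pi$, where $d\pi=\Tr(e^x(d\lambda)e^{x'}(d\lambda'))$ has mass at most $8m$. The function $\lambda|\lambda|^{p-2}$ is $\kappa$-H\"older on $[-6,6]$, so Jensen's inequality gives \eqref{eq:holder}.

For a unitary $u$, put $x=b-ubu^*$. The gradient of $\norm\cdot_p^p$ is $p\cD$, so \eqref{eq:holder} yields
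\begin{equation}\label{eq:taylor}
\norm{a-uau^*}_p^p=\norm x_p^p+pt\re\Tr\big(\cD(x)^*(ucu^*-c)\big)+O(m^2t^{1+\kappa}).
\end{equation}
Since $y$ and $c$ lie in orthogonal corners,
\begin{equation}\label{eq:two}
\re\Tr\big((y-uyu^*)^*(ucu^*-c)\big)=\re\Tr(c^*uyu^*)+\re\Tr(c^*u^*yu).
\end{equation}
Each term on the right is at most $H_\cN(c,y)$.

For the lower bound, let $Z\in Q\cM P\cong M_m(\cN)$ be a contraction. Choose a partial isometry $V$ with $V^*V=P$, $PV=0$ and $QV=Z$, and take the self-adjoint unitary $u=V+V^*+1-P-VV^*$. Then $\norm x_p^p=2\norm b_p^p$ and $\cD(x)=y-uyu^*$, and both terms on the right of \eqref{eq:two} equal $\re\Tr(c^*ZyZ^*)$. Now apply \eqref{eq:taylor}.

For the upper bound, it suffices to consider $u$ with $\norm{a-uau^*}_p^p\ge2\norm b_p^p$, because $H_\cN\ge0$. For such $u$, Lemma~\ref{growth} and \eqref{eq:taylor} show that $s=\norm{PuP}_2$ satisfies $s^2\le Cm^2t$. Write $(1-P)uP=V(P-|PuP|^2)^{1/2}$ with $V^*V=P$ and $PV=0$. Then $\norm{uP-V}_2\le2s$ and $\cD(b-VbV^*)=y-VyV^*$. By \eqref{eq:holder} and the bound $s\le\sqrt m$,
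\[
\norm{\cD(x)-(y-uyu^*)}_2\le C\sqrt m\,s^\kappa.
\]
So replacing $\cD(x)$ by $y-uyu^*$ in \eqref{eq:taylor} costs $O(mts^\kappa)=O(m^2t^{1+\kappa/2})$. The upper bound follows from \eqref{eq:two} and the inequality $\norm x_p^p\le2\norm b_p^p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
(i) Choose a rational $\alpha\in(\frac23,1)$ such that $|z-1|\le\varepsilon_p$ on $\bT_\alpha$. Let $c\in M_m$ be a contraction and let $w\in M_m$ be unitary with $\re w\ge\alpha$. By Lemma~\ref{contr},
\[
H_\cN\big(1+\tfrac13c,w\big)=m\big(\re\tau_m(w)+\tfrac13h_\cN(c,w)\big).
\]
Put $a=w\oplus(-\frac t2(1+\frac13c))$. Since $\cD(w)=w$, Lemma~\ref{inner} gives
\[
\norm{\delta_a}_{\cM\to L_p(\cM)}^p=2m+ptm\big(\re\tau_m(w)+\tfrac13h_\cN(c,w)\big)+O(m^2t^{1+\kappa/2}).
\]
For $\gamma=\infty$, the left-hand side is $\Delta_\cN(a,a)^p$ with $T=2m$. For $\gamma=1$, it equals $4m\Delta_\cN(a\oplus0_{2m},a\oplus0_{2m})^p$, by \eqref{eq:corner}. Taking $t$ small, we obtain both parts of Proposition~\ref{local} from inner derivations alone. The remainder of Section~\ref{s3} applies unchanged.

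(ii) Let $a\in M_n$ and $s_k=\norm{\delta_{a\otimes1_k}}_{B(\cH)\to C_p}^p$. Taking direct sums of unitaries shows that $s_{k+l}\ge s_k+s_l$. Hence $s_k/k$ converges to $\sup_ks_k/k$. Now $s_k/k$ is the maximum of $\norm{a-uau^*}_p^p$ over the unitaries of $M_{2n}(M_k)\subset M_{2n}(\cR)$. Along an increasing sequence of matrix algebras generating $\cR$, these unitaries are $\norm\cdot_p$-dense in $U(M_{2n}(\cR))$. So the limit in (ii) is $\Delta_\cR(a,a)$ for $\gamma=\infty$ and $T=n$. Changing $T$ multiplies this by $(T/n)^{1/p}$, and (ii) follows from (i).

(iii) We reduce from $3$-colourability of graphs, which is NP-complete \cite{GJ}. The first step is a variant of the known hardness of quadratic optimization over the torus; compare \cite{ZH}.

\textbf{Step 1.} Let a graph have $m\ge2$ vertices and edges in total, and use them to index the coordinates of $\bC^m$. Define a positive semi-definite integer matrix $A$ and a number $\Lambda$ by
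\[
\langle Az,z\rangle=\sum_{e=\{i,j\}}|z_i+z_j+z_e|^2,\qquad\Lambda=\min_{z\in\bT^m}\langle Az,z\rangle.
\]
Then $\norm A_\infty\le3m$. If the graph is $3$-colourable, cube roots of unity show that $\Lambda=0$.

Conversely, let $\Lambda=\varepsilon^2<(13m)^{-2}$ be attained at $z$. For adjacent vertices, $\big||z_i+z_j|-1\big|\le\varepsilon$, and so
\[
|z_i^3-z_j^3|=|z_i-z_j|\,\big||z_i+z_j|^2-1\big|\le6\varepsilon.
\]
Rotate each connected component so that one of its vertices has value $1$. Then $|z_i^3-1|\le6m\varepsilon$ for each vertex, so $z_i$ is within $6m\varepsilon$ of a cube root of unity. Adjacent vertices receive different roots, since $2-12m\varepsilon>1+\varepsilon$. Thus the graph is $3$-colourable.

\textbf{Step 2.} Let $D=\diag(1,\dots,m)$, let $J$ be the matrix with all entries $1$, and put
\[
c=D-i\theta A,\qquad y=1+\theta(D+iJ),\qquad\theta=\theta_0m^{-6},
\]
where $\theta_0$ is a small positive rational number depending only on $p$. For a contraction $Z\in M_m$,
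\[
\re\Tr(c^*ZyZ^*)=\Tr(DZZ^*)+\theta\Tr(DZDZ^*)-\theta^2\Tr(AZJZ^*).
\]
Put $s^2=\sum_j(1-|Z_{jj}|^2)$. Dilate $Z$ to a unitary $u$ and extend $D$ by zero. Then
\[
2\Tr D^2-2\Tr(DZDZ^*)=\norm{Du-uD}_2^2=\sum_{i,j}|D_{ii}-D_{jj}|^2|u_{ij}|^2\ge s^2.
\]
Let $Z_0=\diag(z)$, where $z_j\in\bT$ is the phase of $Z_{jj}$. Then $\norm{Z-Z_0}_2^2\le2s^2$ and $\Tr(AZ_0JZ_0^*)=\langle Az,z\rangle$, whence $\Tr(AZJZ^*)\ge\Lambda-9m^2s$. We maximize over $s$ for the upper bound and use diagonal unitaries for the lower bound. This gives
\[
0\le H_\bC(c,y)-\Tr(D+\theta D^2)+\theta^2\Lambda\le41m^4\theta^3.
\]
For small $\theta_0$, the right-hand side is at most $\eta:=\frac14\theta^2(13m)^{-2}$. By Step 1, knowing $H_\bC(c,y)$ with error at most $\eta$ decides $3$-colourability.

\textbf{Step 3.} Put $b=y|y|^{(2-p)/(p-1)}$, so that $\cD(b)=y$. Since $\norm{y-1}_\infty\le2m\theta$, we have $\norm{b-1}_\infty\le\varepsilon_p$ for small $\theta_0$. Apply Lemma~\ref{inner} with $\cN=\bC$ to $a=b\oplus(-tc/(2m))$, where $t$ is a sufficiently large fixed power of $1/m$. Then $H_\bC(c,y)$ is determined with error at most $\eta$ by the values of $\norm{\delta_a}_{B(\cH)\to C_p}$ and $\norm b_p^p$, each known with error at most $2(2m)^{-C}$ for a suitable $C$. The binomial series in $y^*y-1$ gives rational approximations of $b$ and $\norm b_p^p$, of any inverse polynomial accuracy, in polynomial time. Since $\norm{\delta_a}_{B(\cH)\to C_p}$ is $2$-Lipschitz in $a\in C_p$, the reduction is complete.
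\end{proof}

We end with some examples and with the limits of the results.

\begin{example}
For $\gamma=1$, no space with $\varphi(0+)=0$ is exceptional. In particular, Theorem~\ref{main}(ii) applies to generalized derivations from $\cR$ into its predual. For $\gamma=\infty$, the spaces $L_1$, $L_\infty$ and $L_1\cap L_\infty$ are exceptional, while $L_p$, $1<p<\infty$, and $L_1+L_\infty$ are not. Indeed, $\chi_{(0,1)}$ and $\chi_{(0,1/2)}+\frac12\chi_{(1/2,3/2)}$ have equal norms in $L_1$ and in $L_\infty$, but different norms in each of the latter spaces.
\end{example}

\begin{rem}
The matrix $b$ in the proof of Proposition~\ref{local} is normal. Hence Theorems~\ref{main}(ii) and~\ref{main2} remain true for pairs in which $b$ is normal. In general, one cannot ask that $a$ be normal too. For $E=L_2$ and diagonal $a,b$, the quantity $\norm{a-ubu^*}_2^2$ is an affine function of the numbers $\tau(e_{ii}ue_{jj}u^*)$. By Birkhoff's theorem, as in the argument of Hoffman and Wielandt, it is maximal at a permutation matrix.

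We do not know for which other norms Question~\ref{q} has an intrinsic answer when both coefficients are normal. Also, the classification in Theorem~\ref{main} concerns factors of type II. In $B(\cH)$, we have treated only the Schatten classes.
\end{rem}

\end{document}
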